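\documentclass[twocolumn,amsmath,amssymb,aps,pra]{revtex4}
\begin{document}
\title{Trial wave functions for Bose condensates in power-law traps with an error bound uniform in the interaction strength}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
An explicit family of trial wave functions is given for the repulsive Gross-Pitaevskii ground state in the trap $r^k$, for every integer $k\ge1$ and in one, two and three dimensions. With $n$ linear parameters, the variational energy is proved to exceed the exact one by at most $C\exp(-cn/\log n)$. The constants do not depend on the interaction strength, from the ideal gas to the Thomas-Fermi limit. For trial functions of this form the exponent is optimal up to the logarithm.
\end{abstract}
\maketitle

Far below the temperature of Bose-Einstein condensation, a dilute trapped gas is described by a single wave function, whose shape depends on the trap and on the number of atoms. A small condensate resembles the one-particle ground state. A large one follows the Thomas-Fermi (TF) profile, with a thin surface layer. A variational description of power-law traps has to cover both shapes and the crossover between them.

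Kim and Kim \cite{kim} proposed to replace the Gaussian trial function \cite{baym} by $\exp(-r^k)$ in the trap $r^k$. For harmonic traps there are more flexible forms that join the Gaussian to the TF profile \cite{fetter,yukalov,keceli,nicolin}. Their accuracy was judged numerically or in limiting cases. Expansions in Painlev\'e functions describe the surface layer \cite{dps} and have rigorous remainders \cite{gp,gallo,ks}, but they are asymptotic results for strong interaction. Polynomial discretizations are known to converge exponentially for a fixed nonlinear equation \cite{maday,cances}. Exponential convergence that is uniform in a small parameter is known for linear boundary layers \cite{schwab,melenk}. We know of no earlier trial family for the condensate with a proved, nearly exponential rate that is uniform in the interaction strength.

In this note we give such a family. The argument has four steps:
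1) Bound the exact wave function and continue it into a complex sector.
2) Show that, between its natural length scales, it is exponentially close to a function that is single-valued on whole annuli.
3) Convert its Cauchy integral into a trial function and estimate the energy.
4) Prove lower bounds for comparison.

In dimensionless form the energy per particle is
\begin{equation}
E[\phi]=\frac12\int d^Dr\left(|\nabla\phi|^2+r^k\phi^2+P\phi^4\right),
\label{E}
\end{equation}
with $\phi$ real and normalized to unity. Here $D=1,2,3$ and $k=1,2,3,\dots$, and $P\ge0$ is proportional to the number of atoms. The minimum $E_0$ is attained by exactly one positive function $\psi$, which is therefore radial \cite{lsy,bao}. It is a $C^2$ solution of the Gross-Pitaevskii equation (GPE)
\begin{equation}
-\tfrac12\nabla^2\psi+\tfrac12r^k\psi+P\psi^3=\mu\psi
\end{equation}
and tends to zero at infinity. Unless stated otherwise, $C$ and $c$ are positive constants that depend only on $k$ and $D$. They may change from line to line. We write $t_+=\max(t,0)$.

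Let $g_0=\int(1-x^k)_+d^Dx$, where $x=|{\bf x}|$, and define
\begin{gather}
R=\max\{1,(2P/g_0)^{1/(k+D)}\},\nonumber\\
\delta=R^{-(k+2)/3},\qquad\epsilon=\delta^{3/2}.
\end{gather}
With $x=r/R$, the function $f(x)=R^{D/2}\psi(Rx)$ obeys
\begin{equation}
\epsilon^2\nabla^2f=(x^k-\nu+gf^2)f,
\label{gpe}
\end{equation}
where $\nu=2\mu R^{-k}$ and $g=2PR^{-k-D}\le g_0$. Note that $g=g_0$ whenever $\delta<1$. The energy becomes $E=R^k{\cal E}/2$, with
\begin{equation}
{\cal E}[u]=\int d^Dx\left(\epsilon^2|\nabla u|^2+x^ku^2+\frac g2u^4\right).
\end{equation}
Any fixed test function shows that $0<\nu\le2{\cal E}[f]\le C$.

For $P\gg1$ the density approaches $\rho_0=(1-x^k)_+/g_0$. The surface layer has width $\delta$, and the healing length at the center is $\epsilon$. We resolve both with a stretched radius $z\ge0$, defined by
\begin{equation}
x=X(z)=\sigma+\delta^2z,\qquad\sigma=\frac z{1+z}.
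\end{equation}
The center, the bulk and the surface lie at $z\sim\epsilon$, $1$ and $1/\delta$. We take the smoothed TF envelope
\begin{equation}
W(z)=(1-\sigma^k)^{1/2}(1+\delta^2z^2)^{-(k+D)},
\end{equation}
and propose the trial function
\begin{equation}
\phi=W(z)\Big[A_0+\sum_{b\in B}\sum_{j=1}^M\frac{A_{bj}}{(1+z/b)^j}\Big].
\label{trial}
\end{equation}
The scales are fixed in advance as
\begin{equation}
B=\{1\}\cup\{2^i\epsilon,\ 2^i/\delta:\ i=-J,\dots,J\},
\end{equation}
with $J=\lceil3\log_2M\rceil$. Only the $n=1+(4J+3)M$ real coefficients $A$ are varied. Let $E_M$ be the lowest energy among the normalized functions (\ref{trial}). The main result is the following.

{\it There is an $M_0$, depending only on $k$ and $D$, such that for all $P\ge0$ and $M\ge M_0$,}
\begin{equation}
0\le E_M-E_0\le\frac CR\,e^{-cM}\le C\exp\Big(-\frac{cn}{\log n}\Big).
\label{main}
\end{equation}
{\it Moreover, some normalized function (\ref{trial}) satisfies $|\phi-\psi|\le Ce^{-cM}R^{-D/2}W$ at every point.}

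The bound is on the absolute error, although $E_0$ itself grows as $R^k$. We enlarge $M_0$ finitely many times during the proof.

We begin the first step with the estimates
\begin{gather}
|gf^2-(1-x^k)_+|\le C\delta,\qquad|\nu-1|\le C\delta,\label{real1}\\
f\le C[\delta+(1-x)_+]^{1/2}e^{-(x-1)_+/\delta}.\label{real2}
\end{gather}
Bounds of this kind are familiar in the TF regime \cite{ignat}, but we need them for all $P$. Put $U=\nu-x^k$ and $\rho=gf^2$. We first show that
\begin{equation}
|\rho-U_+|\le C\delta.
\label{real0}
\end{equation}
If $\delta=1$, then $-\nabla^2f\le Cf$ and $\|f\|_2=1$. The local estimate for subsolutions gives $f\le C$, which proves Eqs. (\ref{real0}) and (\ref{real1}) in this case.

If $\delta<1$, consider the ball $\xi=|{\bf x}-{\bf x}_0|/\delta<1$, and let $U_*$ be the supremum of $U_+$ on it. Equation (\ref{gpe}) gives $\epsilon^2\nabla^2\rho\ge2\rho(\rho-U_*)$. The Keller-Osserman barrier
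\[
Y=U_*+(2D+12)\delta(1-\xi^2)^{-2}
\]
satisfies $\epsilon^2\nabla^2Y\le2(Y-U_*)^2$. Hence $\rho-Y$ has no positive maximum, and $\rho({\bf x}_0)\le U_*+C\delta$.

Next let $\chi>0$ be the lowest Dirichlet mode of the ball. It is largest at ${\bf x}_0$, and its eigenvalue is $C/\delta^2$. At a maximum point ${\bf x}_1$ of $\chi/f$ we have $\nabla^2f/f\ge\nabla^2\chi/\chi$, and also $f({\bf x}_0)\ge f({\bf x}_1)$. Therefore $\rho({\bf x}_0)\ge\rho({\bf x}_1)\ge U({\bf x}_1)-C\delta$. Since $U_+$ is uniformly Lipschitz, Eq. (\ref{real0}) follows.

In both cases $f^2\le C\delta$ at $x_*=(\nu+\delta)^{1/k}$, and $\nabla^2f\ge\delta^{-2}f$ beyond it. Comparison with the supersolution $e^{-x/\delta}$ gives $f\le C\delta^{1/2}e^{-(x-x_*)/\delta}$ for $x\ge x_*$. For $\delta<1$ the normalization now reads $g_0=\int\rho\,d^Dx=g_0\nu^{1+D/k}+O(\delta)$. Thus $\nu$ and $x_*$ are $1+O(\delta)$, and Eqs. (\ref{real1}) and (\ref{real2}) are proved.

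We now continue $f$ to complex $x$. For $x_0>0$ put
\[
\ell=\tfrac14\min\{x_0,\ \delta+|x_0-1|\},\qquad\Lambda=\delta+|x_0^k-1|.
\]
We claim that $f$ is holomorphic in the disc $|x-x_0|<c\ell$, where
\begin{equation}
|f|\le C[\delta+(1-x_0)_+]^{1/2}e^{-(x_0-1)_+/(2\delta)}.
\label{disc}
\end{equation}
Let $m$ be the maximum of $f$ on $[x_0-\ell,x_0+\ell]$. By Eq. (\ref{real2}), $m$ obeys the bound (\ref{disc}). The function $u(y)=f(x_0+\ell y)/m$ satisfies $0<u\le1$ on $[-1,1]$, and
\begin{equation}
h^2(u''+\beta u')=\alpha u+\gamma u^3.
\label{loc}
\end{equation}
Here, with $x=x_0+\ell y$,
\begin{gather*}
h^2=\epsilon^2/(\ell^2\Lambda),\qquad\beta=(D-1)\ell/x,\\
\alpha=(x^k-\nu)/\Lambda,\qquad\gamma=gm^2/\Lambda.
\end{gather*}
We have $\ell x_0^{k-1}\le C\Lambda$. Together with Eq. (\ref{real1}), this shows that $\alpha$, $\beta$ and $\gamma$ are bounded by $C$ for complex $|y|\le2$. It suffices to continue $u$ to a fixed disc about $y=0$ with a fixed bound.

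On $[-1,1]$, Eq. (\ref{real1}) also gives
\[
\alpha+3\gamma u^2\ge(|x^k-1|-C\delta)/\Lambda.
\]
If $|x_0-1|\ge K\delta$, with $K$ a large constant, the right side is at least $c$. Otherwise $\ell$ and $\Lambda$ are $O(\delta)$, so $h\ge h_0$ for a constant $0<h_0\le1$. Whenever $h\ge h_0$, Eq. (\ref{loc}) bounds $u'(0)$, and the existence theorem for holomorphic differential equations proves the claim.

It remains to treat $h<h_0$, where $\alpha+3\gamma u^2\ge c$. We use the parameter trick of Masuda and Angenent \cite{angenent}. In terms of supremum norms on $[-1,1]$, let
\[
\|w\|_h=\|w\|+h\|w'\|+h^2\|w''\|.
\]
For every $s>0$ one has $h\|w'\|\le sh^2\|w''\|+C_s\|w\|$, so $\|u\|_h\le C$. The same inequality and the maximum principle show that
\[
{\cal L}=-h^2(\partial_y^2+\beta\partial_y)+\alpha+3\gamma u^2
\]
is invertible under $w(\pm1)=0$, with $\|w\|_h\le C\|{\cal L}w\|$.

Let $\Phi=y+\tau(1-y^2)$. For small real $\tau$, the function $V=u\circ\Phi$ has the same end values as $u$, and
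\[
h^2\Big[\frac{V''}{\Phi'^2}+\Big(\frac{\beta(\Phi)}{\Phi'}-\frac{\Phi''}{\Phi'^3}\Big)V'\Big]=\alpha(\Phi)V+\gamma V^3.
\]
The coefficients are holomorphic in $|\tau|<1/4$ and differ by $O(|\tau|)$ from those at $\tau=0$. With $V=u+w$ the equation becomes $w={\cal L}^{-1}{\cal N}(\tau,w)$. For $\|w\|_h\le1$ we have $\|{\cal N}\|\le C(|\tau|+\|w\|_h^2)$, and the Lipschitz constant of ${\cal N}$ in $w$ is at most $C(|\tau|+\|w\|_h)$.

This is a contraction on a fixed small ball for all complex $|\tau|<c$. Its fixed point $w_\tau$ is holomorphic in $\tau$. By uniqueness it equals $u\circ\Phi-u$ for real $\tau$ close enough to zero. Since $u$ is real analytic, $u(0)+w_\tau(0)$ is the required continuation of $u(\tau)$. This proves Eq. (\ref{disc}).

At the center, Eq. (\ref{gpe}) is equivalent to
\[
f(x)=f(0)+\frac{x^2}{\epsilon^2}\int_0^1\!\!\int_0^1st^{D-1}p(stx)\,ds\,dt,
\]
where $p=(x^k-\nu+gf^2)f$. As $k$ is an integer, this is a contraction on a fixed ball of bounded holomorphic functions in $|x|<c\epsilon$. So $f$ is holomorphic and bounded by $C$ there as well.

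These results are simplest in the variable $z$. For $z>0$, the numbers $1/(1+z)$ and $\delta^2z$ have difference $1-X$ and product at most $\delta^2$. Their sum is therefore at most $|1-X|+2\delta$, and it exceeds $zX'$. Also $zX'\le X$. Hence $z_0X'(z_0)\le8\ell$ at $x_0=X(z_0)$, and
\begin{equation}
|X(z)-x_0|\le32\,\ell\,|z-z_0|/z_0
\label{map}
\end{equation}
for complex $|z-z_0|\le z_0/2$. Furthermore,
\[
1-x_0\le(1+z_0)^{-1},\qquad(x_0-1)_+\ge\delta(\delta z_0-1).
\]
For $|z-z_0|\le cz_0$ the envelope is holomorphic, and $|W(z)|\ge c(1+z_0)^{-1/2}(1+\delta z_0)^{-2(k+D)}$. Combining these facts with Eq. (\ref{disc}), we find a small constant $\theta>0$ such that $F(z)=f(X(z))/W(z)$ is holomorphic near
\[
S=\{|\arg z|\le\theta\}\cup\{|z|\le\theta\epsilon\},
\]
and satisfies on $S$
\begin{equation}
|F(z)|\le Ce^{-\delta|z|/4}.
\label{sector}
\end{equation}

Equation (\ref{sector}) alone would lead to poles on all the $\log(1/\delta)$ dyadic scales from $\epsilon$ to $1/\delta$. The second step removes this dependence on $P$.

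Fix $\kappa\le1/8$ so small that $1+x+\dots+x^{k-1}$ has no zero in $|1-x|\le2\kappa$. Assume throughout this step that $\delta M^2<\kappa/32$, so that $g=g_0$. For $j=0,\dots,M$ let $\Omega_j$ be the union of the two complex annuli
\begin{align*}
(1+j/M)\epsilon M^2&<|x|<(2-j/M)\kappa,\\
(1+j/M)\delta M^2&<|1-x|<(2-j/M)\kappa.
\end{align*}
Put $d=\min(|x|,|1-x|)$ and $\lambda=\epsilon/|x|+\delta/|1-x|$. On $\Omega_0$ we have $\lambda\le2M^{-2}$ and, by Eq. (\ref{real1}), $|U|\ge c|1-x|$.

The substitution $f=(U/g_0)^{1/2}v$ turns Eq. (\ref{gpe}) into
\begin{equation}
v(v^2-1)={\cal A}v\equiv\frac{\epsilon^2}U(v''+p_1v'+p_0v),
\label{outer}
\end{equation}
where
\begin{align*}
p_1&=\frac{U'}U+\frac{D-1}x,\\
p_0&=\frac{U''}{2U}-\frac{U'^2}{4U^2}+\frac{(D-1)U'}{2xU}.
\end{align*}
These coefficients are single-valued, with $|p_1|\le C/d$ and $|p_0|\le C/d^2$. Also $\epsilon^2/(|U|d^2)\le C\lambda^2$. If $v$ is holomorphic on a disc of radius $cd/M$ about $x\in\Omega_0$, Cauchy's estimates give
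\begin{equation}
|{\cal A}v(x)|\le CM^2\lambda^2\sup|v|\le C\lambda\sup|v|.
\label{Abound}
\end{equation}
Define $Tv=(1+{\cal A}v/v)^{1/2}$, with the principal root. If $v$ and $w$ stay within $1/2$ of $1$ on that disc, then at its center
\begin{equation}
|Tv-1|\le C\lambda,\quad|Tv-Tw|\le C\lambda\sup|v-w|.
\label{contr}
\end{equation}
Such a disc about any point of $\Omega_j$ lies in $\Omega_{j-1}$. Hence $v_0=1$, $v_j=Tv_{j-1}$ defines single-valued holomorphic functions on $\Omega_j$, with $|v_j-1|\le CM^{-2}$ for all $j\le M$.

To compare $v_M$ with the exact $v$, take a real $x_0$ with $4\epsilon M^2\le x_0\le\kappa/2$ or $4\delta M^2\le1-x_0\le\kappa/2$. There $d/4\le\ell\le d/2$. For a small constant $c_1$, the disc $|x-x_0|<4c_1d(x_0)$ lies in $\Omega_M$, and Eq. (\ref{disc}) shows that $v$ is holomorphic and bounded by $C$ on it.

On the concentric disc of radius $3c_1d$, Eqs. (\ref{outer}) and (\ref{Abound}) give $v(v^2-1)=O(M^{-2})$. So $v$ stays near one of the values $0,\pm1$ on the whole disc. By Eq. (\ref{real1}) at $x_0$, this value is $1$, and therefore $v=Tv$. We apply Eq. (\ref{contr}) $M$ times, reducing the radius by $c_1d/M$ each time. On the disc of radius $2c_1d$ this gives
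\begin{equation}
|v-v_M|\le[C\lambda(x_0)]^M\le\lambda(x_0)e^{-M}.
\label{close}
\end{equation}

Now consider the two annuli of the $z$ plane
\begin{equation}
8\epsilon M^2\le|z|\le\frac\kappa4,\qquad\frac4\kappa\le|z|\le\frac1{8\delta M^2}.
\label{ann}
\end{equation}
On the first, $|X/z|$ lies in $[1/2,2]$. On the second, $|z(1-X)|$ does. Both are therefore mapped into $\Omega_M$. On both, $U(X)/(1-\sigma^k)=1+O(\delta+\delta|z|)$ is close to $1$. It follows that
\[
G(z)=\Big[\frac{U(X)}{g_0(1-\sigma^k)}\Big]^{1/2}v_M(X)\,(1+\delta^2z^2)^{k+D}
\]
is single-valued, holomorphic and bounded by $C$ on them. Near the positive axis, $F$ is the same expression with $v$ in place of $v_M$. We reduce $\theta$ once, using Eq. (\ref{map}), so that Eq. (\ref{close}) applies on the rays $\arg z=\pm\theta$ with $x_0=X(|z|)$. On the parts of these rays inside the annuli,
\[
|F-G|\le Ce^{-M}(\epsilon/|z|+\delta+\delta|z|).
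\]
Since $\delta\log(1/\delta)\le C$, integration over those parts gives
\begin{equation}
\int|F-G|\,\frac{|dz|}{|z|}\le Ce^{-M}.
\label{FG}
\end{equation}

In the third step we build the trial function. Placing poles on geometric scales goes back to Newman \cite{newman} and underlies the method of Gopal and Trefethen \cite{gopal}. Here most of those scales will drop out. By Eq. (\ref{sector}), for $z\ge0$,
\begin{equation}
F(z)=\frac1{2\pi i}\int_{\partial S}\frac{F(\zeta)\,d\zeta}{\zeta-z}.
\label{cauchy}
\end{equation}
We measure errors by
\[
\|H\|_*=\sup_{z\ge0}\,[\,|H(z)|+(\epsilon+z)|H'(z)|\,].
\]
All contours below lie in $|\zeta|\ge\theta\epsilon$, $|\arg\zeta|\ge\theta$. There $|\zeta-z|\ge c(|\zeta|+z)$, so the kernel has norm at most $C/|\zeta|$. By Eq. (\ref{sector}), discarding the part $|\zeta|>4M/\delta$ costs at most $Ce^{-M}$.

Suppose that $\delta M^2<\kappa/32$. On the ray segments inside the annuli (\ref{ann}) we replace $F$ by $G$, which costs $Ce^{-M}$ by Eq. (\ref{FG}). We then apply Cauchy's theorem to the portion $|\arg\zeta|\ge\theta$ of each annulus. This replaces its two straight sides by its two circular arcs. What remains consists of five arcs and of ray segments, all with $|\zeta|$ in
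\[
[\theta\epsilon,8\epsilon M^2]\cup[\kappa/4,4/\kappa]\cup[1/(8\delta M^2),4M/\delta].
\]
Every such radius is within a constant factor of some $b\in B$.

If instead $\delta M^2\ge\kappa/32$, then $2^J\epsilon\ge c$ and $2^{-J}/\delta\le C$. Every radius in $[\theta\epsilon,4M/\delta]$ is then already within a constant factor of some $b\in B$, and no replacement is needed.

In either case we cut the contour into $O(\log M)$ pieces. Each piece has length at most $Cb$ and satisfies $c\le|\zeta|/b\le C$ for some $b\in B$. The density on it, $F$ or $G$, is bounded by $C$. In the variable $s=(1+z/b)^{-1}$ the kernel is
\[
\frac1{\zeta-z}=\frac1b\,\frac s{s(1+\zeta/b)-1}.
\]
The last denominator does not vanish for $0\le s\le1$, and $\zeta/b$ ranges over a fixed compact set disjoint from $[0,\infty)$. Thus the integral over the piece is holomorphic and bounded by $C$ on a fixed complex neighborhood of $0\le s\le1$.

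By Bernstein's theorem, its Chebyshev series truncated at degree $M$ approximates it and its $s$ derivative within $Ce^{-cM}$ on $[0,1]$. Since $b\ge c\epsilon$, we have $|ds/dz|\le C/(\epsilon+z)$. Summing over the pieces and taking real parts, we obtain a function $Q$ of the form of the bracket in Eq. (\ref{trial}), with
\begin{equation}
\|F-Q\|_*\le Ce^{-cM}.
\label{approx}
\end{equation}

To pass to the energy, note that
\[
|W'|\le\frac{CW}{1+z},\qquad(\epsilon+z)X'\ge\frac\epsilon4,
\]
and that $W\le C(1+x)^{-2(k+D)}$. The error $w=W(Q-F)$ therefore obeys
\[
|w|+\epsilon|dw/dx|\le Ce^{-cM}W.
\]
Normalizing $WQ$ multiplies it by $1+O(e^{-cM})$. Call the result $u$. Since $f\le CW$, we have $|u-f|\le Ce^{-cM}W$, which is the pointwise statement after Eq. (\ref{main}).

For every normalized $u$, Eq. (\ref{gpe}) gives the standard identity
\begin{align}
{\cal E}[u]-{\cal E}[f]={}&\langle u-f,{\cal H}(u-f)\rangle\nonumber\\
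&+\frac g2\int(u^2-f^2)^2d^Dx,
\label{id}
\end{align}
where ${\cal H}=-\epsilon^2\nabla^2+x^k-\nu+gf^2$. This operator is nonnegative because it annihilates the positive function $f$. The bounds on $w$, together with ${\cal E}[f]\le C$, now yield
\begin{equation}
E_M-E_0\le CR^ke^{-cM}.
\label{b1}
\end{equation}
This proves Eq. (\ref{main}) when $R$ is bounded.

For large $R$ we also test the envelope alone. When $g=g_0$, every normalized $u$ satisfies
\begin{align}
{\cal E}[u]-{\cal E}_{TF}=\int d^Dx\Big[&\epsilon^2|\nabla u|^2+(x^k-1)_+u^2\nonumber\\
&+\frac{g_0}2(u^2-\rho_0)^2\Big],
\label{tf}
\end{align}
where ${\cal E}_{TF}=\int(x^k\rho_0+g_0\rho_0^2/2)\,d^Dx$. In particular ${\cal E}[f]\ge{\cal E}_{TF}$.

Let $Z=W^2-(1-x^k)_+$. For $z\le1/\delta$ we have $x\le1+\delta$, $|Z|\le C\delta^2z$ and $dx\le C(1+z)^{-2}dz$. For $y=\delta z\ge1$ we have $1\le x\le1+\delta y$, $|Z|\le C\delta y^{-4(k+D)}$ and $dx\le2\delta\,dy$. Hence
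\begin{gather*}
\int|Z|\,d^Dx\le C\delta^2\log(2/\delta),\\
\int[Z^2+(x^k-1)_+W^2]\,d^Dx\le C\delta^3.
\end{gather*}
Because $(1+z)^2X'\ge1$, we also have
\[
\int|\nabla W|^2d^Dx\le C\int_0^\infty W^2X^{D-1}dz\le C\log(2/\delta).
\]
Thus $\|W\|_2^2=g_0+O(\delta^2\log(2/\delta))$, and Eq. (\ref{tf}) with $u=W/\|W\|_2$ is at most $C\delta^3\log(2/\delta)$. Consequently
\begin{equation}
E_M-E_0\le CR^{-2}\log(2R).
\label{b2}
\end{equation}
The geometric mean of the bounds (\ref{b1}) and (\ref{b2}), with weight $1/(2k+4)$ on the first, is at most $CR^{-1}e^{-cM}$. This completes the proof of Eq. (\ref{main}). A smaller weight replaces $R^{-1}$ by $R^{-s}$ for any $s<2$, with constants that depend on $s$.

The fourth step is the comparison with other trial functions. For the Gaussian and for $\exp[-(r/r_0)^k]$, the normalized densities of all widths keep a positive $L^2$ distance from $\rho_0$. Since ${\cal E}[f]\to{\cal E}_{TF}$, Eq. (\ref{tf}) shows that their energy errors are at least $cR^k$ for large $P$, even at the best width. The error (\ref{main}) tends to zero in the same limit.

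Free poles do not allow much more than Eq. (\ref{main}), and the stretched radius is essential. Say that a real rational function has degree at most $n$ if its numerator and denominator do. For normalized trial functions of finite energy and $n\ge1$, the following two statements hold.

{\it (a) For each $P>0$ there is a $C_P$ such that $E[\phi]-E_0\ge e^{-C_Pn}$ whenever $\phi/W$ is a rational function of $z$ of degree at most $n$.}

{\it (b) For each $n$ and all sufficiently large $P$, every rational function $\phi$ of $r$ of degree at most $n$ has $E[\phi]-E_0\ge R^ke^{-C\sqrt n}$.}

Both follow from Newman's inequality \cite{newman}: a nonzero rational function $q$ of degree at most $n$ obeys
\begin{equation}
\int_0^\infty\left|\log\left|\frac{q(z_0-t)}{q(z_0+t)}\right|\right|\frac{dt}t\le\pi^2n.
\label{newman}
\end{equation}
Indeed, each zero or pole contributes at most $\int_0^\infty\log|(t+1)/(t-1)|\,dt/t=\pi^2/2$. Below, $u$ denotes $\phi$ in the scaled variables.

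For (a) we let the constants depend on $P$, and put $a=1+k/2$. At large $x$, the function $\exp(-Ax^a)$ is a subsolution of ${\cal H}w=0$ if $A=2/(\epsilon a)$, and a supersolution if $A=1/(2\epsilon a)$. Hence, for large $z$,
\[
e^{-C_1z^a}\le f^2\le e^{-C_2z^a}.
\]
Suppose that $E[\phi]-E_0\le\eta^2$ with $\eta>0$ small. Define $L$ by $C_1(2L)^a=\frac12\log(1/\eta)$, and fix $K\ge3$ with $C_2K^a\ge2^{a+1}C_1$. Then $f^2\ge\eta^{1/2}$ on $[L,2L]$, while $f^2\le\eta$ on $[KL,(K+1)L]$.

These two intervals are mirror images about $z_0=(K+2)L/2$. By Eq. (\ref{id}) and Chebyshev's inequality, $|u^2-f^2|\le\eta^{3/4}$ on both, outside a set of measure $C\eta^{1/2}$. So $u^2(z_0-t)/u^2(z_0+t)\ge\eta^{-1/4}/4$ on a set of $dt/t$ measure at least $c$. The density $u^2$ is rational in $z$ of degree at most $2n+C$. Equation (\ref{newman}) gives $\log(1/\eta)\le Cn$, which proves (a).

For (b) take $\delta<1$ and put $\eta=\delta+({\cal E}[u]-{\cal E}[f])^{1/2}$. We may assume that $\eta$ is small. Equations (\ref{real1}) and (\ref{id}) give $\int_{1/2}^{3/2}(u^2-\rho_0)^2dx\le C\eta^2$. Thus $|u^2-\rho_0|\le\eta^{2/3}$ there, outside a set of measure $C\eta^{2/3}$.

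For $\eta^{1/2}\le t\le\eta^{1/4}$ we have $\rho_0(1-t)\ge c\eta^{1/2}$ and $\rho_0(1+t)=0$. Hence $u^2(1-t)/u^2(1+t)\ge c\eta^{-1/6}$ on this range, except on a set of $dt/t$ measure $C\eta^{1/6}$. Equation (\ref{newman}) gives $\log^2(1/\eta)\le Cn$, that is, $\eta\ge e^{-C\sqrt n}$. Statement (b) follows once $\delta$ is less than half of this number.

We have constructed elementary trial functions for the GPE in power-law traps whose accuracy does not deteriorate with the number of atoms. An energy error $\eta$ requires only $O(\log(1/\eta)\log\log(1/\eta))$ linear parameters for every $P\ge0$. For $P>0$, at least of order $\log(1/\eta)$ are necessary among functions of this form. We have not decided whether the double logarithm can be removed. The constants $C$, $c$ and $M_0$ were not evaluated, so no claim is made about the accuracy at small $M$. Anisotropic traps and noninteger powers are not covered by the proof.

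\end{document}
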